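\documentclass[11pt, a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
    \newtheorem{theorem}{Theorem}
    \newtheorem{lemma}[theorem]{Lemma}
    \newtheorem{corollary}[theorem]{Corollary}
    \newtheorem{proposition}[theorem]{Proposition}
    \newtheorem{observation}{Observation}
    \newtheorem{claim}{Claim}
\usepackage{fullpage}
\usepackage{hyperref}
\usepackage{cite}
\usepackage{algorithmic}
\usepackage{algorithm}

\newcommand{\Qcov}{Q_{\mathrm{cov}}}
\newcommand{\Qcut}{Q_{\mathrm{cut}}}
\newcommand{\opt}{\mathrm{opt}}

\title{Nearly Optimal Approximation of $k$-Edge-Connectivity \\
in Simple Graphs via a Halving Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The $k$-edge-connected spanning subgraph problem asks for a smallest edge set that contains at least $k$ edges of every cut of a given graph.
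For simple graphs, the best approximation ratio has been $1+\frac{1}{2k}+O(\frac{1}{k^2})$, due to Gabow and Gallagher, and an error term of order $1/k$ is known to be unavoidable when parallel edges are allowed.
We give a deterministic polynomial-time algorithm for simple graphs with ratio $1+O(\frac{\log k}{k^2})$.
Unless $\mathrm{P}=\mathrm{NP}$, the error term is optimal up to the factor $\log k$.
The algorithm rests on a halving theorem for lists of $k$-edge-covers, which we prove by decomposing symmetric differences into alternating trails.
\end{abstract}

\section{Introduction}
Let $G=(V,E)$ be an undirected graph with $n\ge 2$ vertices and $m$ edges, and let $\delta(S)$ denote the set of edges between $S\subseteq V$ and $V\setminus S$.
An edge set $F\subseteq E$ is \emph{$k$-edge-connected} if $|F\cap\delta(S)|\ge k$ for all $S$ with $\emptyset\ne S\subsetneq V$.
The subject of this paper is the following basic problem of survivable network design, whose optimal value we denote by $\opt$.
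\medskip

\noindent\underline{{\sc $k$-ECSS}}\ \ \
Given an integer $k\ge 2$ and a $k$-edge-connected graph $G=(V,E)$, find a $k$-edge-connected set $F\subseteq E$ of minimum cardinality.
\medskip

The problem becomes easier to approximate as $k$ grows.
Cheriyan and Thurimella~\cite{CT} obtained the ratio $1+\frac{2}{k+1}$ for simple graphs.
Gabow, Goemans, Tardos, and Williamson~\cite{GGTW} obtained $1+\frac2k$ for multigraphs, and proved that $1+\frac ck$ is NP-hard to achieve in multigraphs for some constant $c>0$.
Their hardness result does not cover simple graphs, for which Gabow and Gallagher~\cite{GG} improved the ratio to $1+\frac1{2k}+O(\frac1{k^2})$.
To the best of our knowledge this is still the best ratio, and it has remained open whether the order $1/k$ can be beaten in simple graphs.
We show that it can, and that the right order is $1/k^2$ up to a logarithmic factor.

An edge set is a \emph{$k$-edge-cover} if it has at least $k$ edges incident to every vertex.
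Let $\Qcov$ be the convex hull of the characteristic vectors $\chi^M$ of the $k$-edge-covers $M\subseteq E$, and let
\[
    \Qcut:=\{x\in[0,1]^E \mid x(\delta(S))\ge k \text{ for all } S \text{ with } \emptyset\ne S\subsetneq V\},
\]
where $x(F):=\sum_{e\in F}x(e)$.
The algorithms of \cite{GGTW,GG} round points of $\Qcut$.
This relaxation alone is too weak for our purpose,\footnote{Let $k$ be a multiple of $3$, and add $k/3$ disjoint triangles to the larger side of $K_{k,k-1}$. Every solution contains all edges of $K_{k,k-1}$ and two edges of each triangle. The vector that is $1$ on $K_{k,k-1}$ and $1/2$ on the triangles lies in $\Qcut$, by inequality \eqref{eq:small} below applied to the smaller side of each cut. Hence the integrality gap of $\Qcut$ is at least $1+\frac1{6k}$ in simple graphs.}
so we work with $\Qcov\cap\Qcut$.

We represent a fractional solution by a list $(M_1,\dots,M_h)$ of $k$-edge-covers, in which repetitions are allowed.
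The list is \emph{feasible} if
\begin{equation}\label{condition:feasible}
    \frac1h\sum_{i=1}^h\chi^{M_i}\in\Qcut, \tag{$\ast$}
\end{equation}
and its \emph{value} is $\frac1h\sum_{i=1}^h|M_i|$.
A feasible list of length one is just a solution of {\sc $k$-ECSS}.
Our algorithm starts from a long feasible list and halves its length until one member is left (see Algorithm~\ref{alg:main}).
All logarithms are to base $2$.

\begin{algorithm}
    \caption{$(1+O(\log k/k^2))$-approximation algorithm for {\sc $k$-ECSS} in simple graphs}
    \label{alg:main}
    \begin{algorithmic}
    \STATE $x \leftarrow$ a minimizer of $x(E)$ over $\Qcov\cap\Qcut$
    \STATE $J \leftarrow \lceil\log (k^2m(m+1))\rceil$
    \STATE $\mathcal{M}_J \leftarrow$ a feasible list of length $2^J$ and value at most $x(E)+1/k^2$
    \FOR{$j=J-1,\dots,1,0$}
    \STATE $\mathcal{M}_j \leftarrow$ the list obtained from $\mathcal{M}_{j+1}$ by Theorem~\ref{thm:halving} with $h=2^j$ and $q=\lceil 2\log k\rceil+j+4$
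    \ENDFOR
    \RETURN the only member of $\mathcal{M}_0$
    \end{algorithmic}
\end{algorithm}

Our main technical result says that a halving step is cheap, and that it is cheaper for longer lists.

\begin{theorem}[Halving for $k$-edge-covers]
\label{thm:halving}
    Let $G$ be a simple graph, and let $h$ and $q$ be positive integers.
    Given a feasible list of length $2h$ and value $s$, one can compute, in time polynomial in $m$, $h$, and $q$, a feasible list of length $h$ and value at most
    \[
        \Bigl(1+\frac{4}{2^q}\Bigr)s+\frac{12nq}{kh}.
    \]
\end{theorem}

\noindent Summing the losses of all steps gives the approximation ratio.
We have not tried to optimize the constant, and the bound improves on \cite{GG} only for large $k$.

\begin{corollary}
\label{cor:ratio}
    For simple graphs, Algorithm~\ref{alg:main} computes a $\bigl(1+\frac{500\log k}{k^2}\bigr)$-approximate solution of {\sc $k$-ECSS}.
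    It is deterministic and runs in polynomial time even when $k$ is part of the input.
\end{corollary}

\begin{proof}
    We first explain how to compute $x$ and $\mathcal{M}_J$.
    The $k$-edge-covers are the complements of the simple $b$-matchings with $b(v)=|\delta(\{v\})|-k$, so linear optimization over $\Qcov$ takes polynomial time~\cite{Sch}.
    Separation over $\Qcut$ is a minimum cut problem.
    By the equivalence of separation and optimization~\cite[Chapter~6]{GLS}, we can compute in polynomial time both $x$ and a convex combination $x=\sum_{i=1}^p\lambda_i\chi^{M_i}$ of $p\le m+1$ $k$-edge-covers.
    Every solution of {\sc $k$-ECSS} lies in $\Qcov\cap\Qcut$, and hence $kn/2\le x(E)\le\opt$.

    Let $\mathcal{M}_J$ contain $\lfloor 2^J\lambda_i\rfloor$ copies of $M_i$ for each $i$, and fill the remaining positions, of which there are at most $p$, with copies of $E$.
    The average of this list is at least $x$ in every coordinate, so the list is feasible.
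    Its value is at most $x(E)+pm/2^J\le x(E)+1/k^2$.
    Since $k\le m$, its length is polynomial in $m$, and so is the running time of the algorithm.

    Let $s_j$ be the value of $\mathcal{M}_j$.
    In step $j$ we have $2^q\ge 16k^2 2^j$ and $q\le 2\log k+j+5$.
    Thus Theorem~\ref{thm:halving} gives $s_j\le(1+\varepsilon_j)s_{j+1}+a_j$, where
    \[
        \varepsilon_j:=\frac{1}{4k^2 2^j},\qquad a_j:=\frac{12n}{k}\cdot\frac{2\log k+j+5}{2^j}.
    \]
    We have $\prod_{j\ge0}(1+\varepsilon_j)\le \exp(1/(2k^2))\le 1+1/k^2$.
    Using $\log k\ge1$ and $n\le 2\,\opt/k$, we also have
    \[
        \sum_{j\ge0}a_j=\frac{48n}{k}(\log k+3)\le\frac{384\log k}{k^2}\,\opt.
    \]
    As $s_J\le(1+1/k^2)\,\opt$ and $k\ge2$, it follows that
    \[
        s_0\le\Bigl(1+\frac1{k^2}\Bigr)\Bigl(1+\frac1{k^2}+\frac{384\log k}{k^2}\Bigr)\opt\le\Bigl(1+\frac{500\log k}{k^2}\Bigr)\opt.
    \]
    The output has $s_0$ edges and is $k$-edge-connected by \eqref{condition:feasible}.
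\end{proof}

The exponent $2$ cannot be improved.
This is an easy consequence of the following theorem of~\cite{GGTW}: there is an absolute constant $c>0$ such that, for every fixed $k\ge2$, a polynomial-time $(1+c/k)$-approximation algorithm for {\sc $k$-ECSS} in multigraphs would imply $\mathrm{P}=\mathrm{NP}$.
We claim no novelty for the reduction.

\begin{proposition}
\label{prop:hard}
    Unless $\mathrm{P}=\mathrm{NP}$, for no fixed $k\ge2$ is there a polynomial-time $\bigl(1+\frac{c}{3k^2}\bigr)$-approximation algorithm for {\sc $k$-ECSS} in simple graphs.
\end{proposition}

\begin{proof}
    Let $G$ be a multigraph instance.
    We may assume that any two vertices are joined by at most $k$ edges, because a minimal solution never uses more.
    Replace each vertex $v$ with a copy of $K_{k,k}$, one side of which is $\{v_1,\dots,v_k\}$, and replace the $i$th edge between $u$ and $v$ with $u_iv_i$.
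    The resulting graph $G'$ is simple.
    The vertices on the other side of each copy have degree exactly $k$, so every solution for $G'$ contains all $k^2n$ edges of the copies.
    Since $K_{k,k}$ is $k$-edge-connected, the remaining edges complete a solution for $G'$ if and only if they form a solution for $G$.
    The optimal value for $G'$ is therefore $\opt+k^2n\le 3k\cdot\opt$.
    A $(1+\frac{c}{3k^2})$-approximate solution for $G'$ exceeds this value by at most $\frac ck\opt$, and so it yields a $(1+\frac ck)$-approximate solution for $G$.
\end{proof}

The proof of Theorem~\ref{thm:halving} starts from the idea behind the decomposition theorem of Kobayashi and Noguchi~\cite{KN}.
They partition the symmetric difference of two triangle-free 2-matchings into alternating trails, each of which can be applied to either solution, and use the partition to analyze a local search.
We need only the classical case without forbidden triangles, but we need it for arbitrary subfamilies of trails, and we use the trails as the variables of a linear program.
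The degree constraints then hold automatically.
In a simple graph, the other tight cut constraints add only $O(n/k)$ to the rank, so all but $O(n/k)$ trails can be decided at no cost.
We cut the undecided trails in half and repeat.
A single linear program serves all $h$ pairs of the list at once, which is why the loss is proportional to $1/h$ (see Section~\ref{sec:halving}).

\paragraph{Related Study}
The work closest to ours is that of Gabow and Gallagher~\cite{GG}.
They discovered that a laminar family of cuts of size $k$ in a simple $k$-edge-connected graph has at most $n(1+3/k+O(k^{-3/2}))$ members, and Lemma~\ref{lem:count} is a cruder version of their bound for fractional solutions with bounded multiplicities.
The use of $k$-edge-covers as a lower bound goes back to Cheriyan and Thurimella~\cite{CT}.

Better ratios are known for small $k$ by other methods.
For $k=2$, Kobayashi and Noguchi~\cite{KN2} used triangle-free 2-edge-covers to obtain $1.3+\varepsilon$.
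This was improved to $5/4$ by Bosch-Calvo et al.~\cite{BGGHJL} and then slightly further by Hommelsheim, Lindermayr, and Liu~\cite{HLL}.
For $k=3$, Gabow~\cite{Gab} obtained $3/2$ in multigraphs.
With edge costs, Khuller and Vishkin~\cite{KV} gave a $2$-approximation algorithm, and Hershkowitz, Klein, and Zenklusen~\cite{HKZ} showed how to match the optimal cost while losing only an additive constant in the connectivity.

Several ingredients of our rounding are borrowed.
Merging two matchings along pieces of alternating paths was used for multi-budgeted matchings by Grandoni, Ravi, Singh, and Zenklusen~\cite{GRSZ} and by Chekuri, Vondr\'ak, and Zenklusen~\cite{CVZ}.
Cutting alternating trails into short ones also appears in the approximation scheme for weighted triangle-free 2-matchings~\cite{BGKN}.
Rounding one binary digit at a time is a standard device in discrepancy theory~\cite{LSV}.
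The loop that alternates between fixing variables by linear algebra and halving the undecided pieces follows the necklace splitting algorithm of Alon and Graur~\cite{AG}, and is similar in spirit to the bin packing algorithm of Karmarkar and Karp~\cite{KK}.
What is new here is their combination with $\Qcov\cap\Qcut$, which maintains exponentially many cut constraints exactly with a total loss of only $O(n\log k/k)$ edges.

\section{Preliminary}
From now on, $G=(V,E)$ has no self-loops and has at most $\mu$ edges between any two vertices.
Simple graphs correspond to $\mu=1$.
We write $\delta(v)$ for $\delta(\{v\})$ and $d_F(v)$ for $|F\cap\delta(v)|$.
The symmetric difference is denoted by $\bigtriangleup$, and a trail is identified with its edge set when convenient.

Let $A$ and $B$ be $k$-edge-covers.
At each vertex $v$, choose $\min\{d_{A\setminus B}(v),d_{B\setminus A}(v)\}$ disjoint pairs of edges in $\delta(v)$, each consisting of one edge of $A\setminus B$ and one edge of $B\setminus A$.
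We call these pairs the \emph{links} at $v$.
An edge belongs to at most one link at each of its two ends.
Hence the links arrange $A\bigtriangleup B$ into linear and cyclic sequences, each of which is a trail that alternates between $A\setminus B$ and $B\setminus A$.
For $X\subseteq A\bigtriangleup B$, let $\mathcal{P}(X)$ be the family of trails that remain after deleting the edges in $X$ and the links containing them.
This family is a partition of $(A\bigtriangleup B)\setminus X$.

The next lemma is the counterpart for $k$-edge-covers of the classical decomposition that serves as the base case in~\cite{KN}.
It allows us to cut a trail anywhere, at the price of keeping the edge at which we cut.

\begin{lemma}
\label{lem:decomp}
    For every $X\subseteq A\bigtriangleup B$ and every $\mathcal{Q}\subseteq\mathcal{P}(X)$, the set $C:=\bigl(A\bigtriangleup\bigcup_{P\in\mathcal{Q}}P\bigr)\cup X$ is a $k$-edge-cover.
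\end{lemma}

\begin{proof}
    The set $C$ contains at least one edge of every link.
    This is clear if the link meets $X$.
    Otherwise its two edges lie on the same trail of $\mathcal{P}(X)$, and exactly one of them is in $C$.
    Since $C$ also contains $A\cap B$, every vertex $v$ satisfies
    \[
        d_C(v)\ge d_{A\cap B}(v)+\min\{d_{A\setminus B}(v),d_{B\setminus A}(v)\}=\min\{d_A(v),d_B(v)\}\ge k. \qedhere
    \]
\end{proof}

Deleting the edges in positions $1,L+1,2L+1,\dots$ of a linear or cyclic trail shows the following.

\begin{observation}
\label{obs:cut}
    Let $L$ be a positive integer and let $P\in\mathcal{P}(X)$.
    By adding $\lceil|P|/L\rceil$ edges of $P$ to $X$, we can replace $P$ with trails that have fewer than $L$ edges each.
\end{observation}

We now turn to cuts, and fix a vertex $r\in V$.
For $y\in\Qcut$, a nonempty set $S\subseteq V\setminus\{r\}$ is \emph{tight} if $y(\delta(S))=k$.
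Two sets \emph{cross} if they intersect and neither contains the other, and a family is \emph{laminar} if no two of its members cross.
The following uncrossing lemma is standard (see, e.g.,~\cite{Jain}), and we prove it in the form that we use.

\begin{lemma}
\label{lem:uncross}
    Let $y\in\Qcut$, and let $\mathcal{L}$ be an inclusion-wise maximal laminar family of tight sets.
    Suppose that $g\in\mathbb{R}^E$ vanishes on every edge $e$ with $y(e)=0$, and that $g(\delta(S))=0$ for all $S\in\mathcal{L}$.
    Then $g(\delta(T))=0$ for every tight set $T$.
\end{lemma}

\begin{proof}
    Suppose not, and choose a tight set $T$ with $g(\delta(T))\ne0$ that crosses as few members of $\mathcal{L}$ as possible.
    Since $T\notin\mathcal{L}$ and $\mathcal{L}$ is maximal, $T$ crosses some $S\in\mathcal{L}$.
    Let $D$ be the set of edges between $S\setminus T$ and $T\setminus S$.
    Then
    \begin{equation}\label{eq:uncross}
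        \chi^{\delta(S)}+\chi^{\delta(T)}=\chi^{\delta(S\cap T)}+\chi^{\delta(S\cup T)}+2\chi^D.
    \end{equation}
    Both $S\cap T$ and $S\cup T$ are nonempty and avoid $r$.
    Taking the inner product of \eqref{eq:uncross} with $y$ therefore shows that both are tight and that $y(D)=0$.
    In particular, $g$ vanishes on $D$.

    Each $R\in\mathcal{L}$ is contained in $S$, contains $S$, or is disjoint from $S$.
    In all three cases, if $R$ crosses $S\cap T$ or $S\cup T$, then it crosses $T$.
    Moreover, $S$ crosses $T$ but crosses neither $S\cap T$ nor $S\cup T$.
    By the choice of $T$, we get $g(\delta(S\cap T))=g(\delta(S\cup T))=0$.
    The inner product of \eqref{eq:uncross} with $g$ now gives $g(\delta(T))=0$, a contradiction.
\end{proof}

The bound on the multiplicities enters only through the next lemma.
If $y\in[0,1]^E$ satisfies $y(\delta(v))\ge k$ for all $v$, then summing over the vertices of a set $U$ gives
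\begin{equation}\label{eq:small}
    y(\delta(U))\ge k|U|-\mu|U|(|U|-1).
\end{equation}

\begin{lemma}
\label{lem:count}
    Let $y\in\Qcut$, and let $\mathcal{L}'$ be a laminar family of tight sets, each with at least two vertices.
    Then $|\mathcal{L}'|\le 6\mu n/k$.
\end{lemma}

\begin{proof}
    View $\mathcal{L}'$ as a forest in which the children of a member are the maximal members properly contained in it.
    Let $\ell$ be the number of leaves.
    For a leaf $U$, inequality \eqref{eq:small} gives $\mu|U|(|U|-1)\ge k(|U|-1)$, and hence $|U|\ge k/\mu$.

    Call a member \emph{unary} if it has exactly one child.
    At most $2\ell$ members are not unary.
    The unary members form maximal chains, and the lowest member of each chain has a child that is not unary.
    Thus there are at most $2\ell$ chains.
    Split each chain into triples of consecutive members, leaving at most two members over, and let $\tau$ be the total number of triples.
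    Then
    \[
        |\mathcal{L}'|\le 2\ell+2\cdot2\ell+3\tau=6\ell+3\tau.
    \]

    Consider a triple $S_1\subsetneq S_2\subsetneq S_3$.
    Let $S_0$ be the child of $S_1$, and put $U:=S_3\setminus S_0$.
    We have $|U|\ge3$ and $y(\delta(U))\le y(\delta(S_0))+y(\delta(S_3))=2k$.
    By \eqref{eq:small},
    \[
        \mu|U|(|U|-1)\ge k(|U|-2)\ge\frac k2(|U|-1),
    \]
    so $|U|\ge k/(2\mu)$.
    For every vertex of $U$, the smallest member containing it is $S_1$, $S_2$, or $S_3$.
    The sets $U$ of different triples are therefore disjoint from each other and from the leaves.
    Consequently $\ell\cdot\frac k\mu+\tau\cdot\frac k{2\mu}\le n$, which is the same as $6\ell+3\tau\le6\mu n/k$.
\end{proof}

\section{Proof of Theorem~\ref{thm:halving}}
\label{sec:halving}
We prove a more general statement that allows parallel edges.

\begin{theorem}[Halving with bounded multiplicities]
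\label{thm:general}
    Let $G$ be a graph with at most $\mu$ edges between any two vertices, let $N:=6\mu n/k$, and let $h$ and $q$ be positive integers.
    Given a feasible list of length $2h$ and value $s$, one can compute, in time polynomial in $m$, $h$, and $q$, a feasible list of length $h$ and value at most
    \[
        \Bigl(1+\frac{4}{2^q}\Bigr)s+\frac{2Nq}{h}.
    \]
\end{theorem}

\begin{proof}
Write the given list as $(A_1,B_1,\dots,A_h,B_h)$.
For each $i$, fix links for the pair $(A_i,B_i)$, and let $\mathcal{P}_i(\cdot)$ denote the resulting families of trails.
Trails that belong to different indices $i$ are regarded as distinct, even if they have the same edges.

A \emph{state} consists of a set $X_i\subseteq A_i\bigtriangleup B_i$ for each $i$ and a number $t_P\in[0,1]$ for each trail $P\in\mathcal{P}_i(X_i)$.
A trail $P$ is \emph{floating} if $0<t_P<1$.
The \emph{vector} of the state is
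\begin{equation}\label{eq:y}
    y:=\frac1h\sum_{i=1}^h\Bigl(\chi^{A_i\cup X_i}+\sum_{P\in\mathcal{P}_i(X_i)}t_P\bigl(\chi^{P\cap B_i}-\chi^{P\cap A_i}\bigr)\Bigr),
\end{equation}
and the state is \emph{feasible} if $y\in\Qcut$.
The vector has a probabilistic meaning.
Put each $P\in\mathcal{P}_i(X_i)$ into $\mathcal{Q}_i$ independently with probability $t_P$, and let
\[
    C_i:=\Bigl(A_i\bigtriangleup\bigcup_{P\in\mathcal{Q}_i}P\Bigr)\cup X_i.
\]
Then $y=\frac1h\sum_i\mathbb{E}[\chi^{C_i}]$, and in particular $y\in[0,1]^E$.
By Lemma~\ref{lem:decomp}, every $C_i$ is a $k$-edge-cover in every outcome.
If a feasible state has no floating trail, then $(C_1,\dots,C_h)$ is not random and is a feasible list of value $y(E)$.
Our goal is to reach such a state with small $y(E)$, using two operations.

\paragraph{Operation 1 (cutting).}
Take an edge $e$ of a trail $P\in\mathcal{P}_i(X_i)$, add it to $X_i$, and give the number $t_P$ to the remaining pieces of $P$.
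By \eqref{eq:y}, this increases $y(e)$ by an amount between $0$ and $1/h$, and it changes no other coordinate.
Hence a feasible state stays feasible, and $y(E)$ increases by at most $1/h$.

\paragraph{Operation 2 (fixing).}
The second operation is given by the following claim.

\begin{claim}\label{clm:fix}
    Given a feasible state, we can change the numbers $t_P$ of its floating trails in polynomial time so that the state stays feasible, $y(E)$ does not increase, and at most $N$ trails remain floating.
\end{claim}

\begin{proof}[Proof of the Claim]
    Let $\mathcal{F}$ be the set of floating trails.
    Regard $t=(t_P)_{P\in\mathcal{F}}$ as a vector of variables, keep the rest of the state unchanged, and write $y_t$ for the vector \eqref{eq:y}, which is an affine function of $t$.
    The polytope
    \[
        R:=\{t\in[0,1]^{\mathcal{F}}\mid y_t(\delta(S))\ge k\text{ for all }S\text{ with }\emptyset\ne S\subseteq V\setminus\{r\}\}
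    \]
    contains the current numbers.
    After multiplication by $h$, its inequalities have polynomially bounded integer coefficients, and it can be separated by a minimum cut computation.
    Thus we can find in polynomial time a vertex $t^*$ of $R$ that minimizes $y_t(E)$~\cite[Chapter~6]{GLS}.
    The state given by $t^*$ is feasible, and its vector $y^*:=y_{t^*}$ satisfies $y^*(E)\le y(E)$.
    It remains to show that its set $\mathcal{F}^*$ of floating trails has at most $N$ members.

    Assume that $|\mathcal{F}^*|>N$.
    Let $\mathcal{L}$ be a maximal laminar family of sets that are tight for $y^*$, and let $\mathcal{L}'$ consist of its members with at least two vertices.
    Lemma~\ref{lem:count} gives $|\mathcal{L}'|\le N<|\mathcal{F}^*|$.
    Hence there is a nonzero vector $z\in\mathbb{R}^{\mathcal{F}}$, supported on $\mathcal{F}^*$, such that $g:=y_{t^*+z}-y_{t^*}$ satisfies $g(\delta(S))=0$ for all $S\in\mathcal{L}'$.
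    Indeed, these are $|\mathcal{L}'|$ homogeneous linear equations in $|\mathcal{F}^*|$ unknowns.

    The equations for the singletons in $\mathcal{L}$ hold automatically.
    Let $\{v\}\in\mathcal{L}$, and consider the random sets $C_i$ of the state given by $t^*$.
    We have $d_{C_i}(v)\ge k$ in every outcome, while $\frac1h\sum_i\mathbb{E}[d_{C_i}(v)]=y^*(\delta(v))=k$.
    So $d_{C_i}(v)=k$ with probability one for every $i$.
    A floating trail $P\in\mathcal{P}_i(X_i)$ is put into $\mathcal{Q}_i$ with probability strictly between $0$ and $1$, independently of the other trails, and putting it in changes $d_{C_i}(v)$ by $d_{P\cap B_i}(v)-d_{P\cap A_i}(v)$.
    This difference is therefore zero for every trail in $\mathcal{F}^*$, and $g(\delta(v))=0$ follows from \eqref{eq:y}.

    Furthermore, $g$ is supported on edges of trails in $\mathcal{F}^*$, and each such edge $e$ has $y^*(e)>0$.
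    Lemma~\ref{lem:uncross} now shows that $g(\delta(T))=0$ for every set $T$ that is tight for $y^*$.
    Thus moving along $z$ preserves every inequality of $R$ that holds with equality at $t^*$.
    Both $t^*+\varepsilon z$ and $t^*-\varepsilon z$ then lie in $R$ for small $\varepsilon>0$, which is impossible because $t^*$ is a vertex.
\end{proof}

\paragraph{The procedure.}
We start with $X_i=\emptyset$ for all $i$ and $t_P=1/2$ for all $P$.
The vector of this state is the average of the given list, so the state is feasible and $y(E)=s$.

First, we cut every trail $P$ with $|P|\ge2^q$ into trails with fewer than $2^q$ edges.
By Observation~\ref{obs:cut}, this takes $\lceil|P|/2^q\rceil\le2|P|/2^q$ applications of Operation~1.
The trails have at most $\sum_i(|A_i|+|B_i|)=2hs$ edges in total, so $y(E)$ increases by at most
\[
    \frac1h\cdot\frac{2\cdot2hs}{2^q}=\frac{4s}{2^q}.
\]

Next, we perform one round for each $j=q,q-1,\dots,1$, maintaining the invariant that every floating trail has fewer than $2^j$ edges at the beginning of round $j$.
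A round has two steps.
\begin{enumerate}
    \item Apply Operation~2. This does not increase $y(E)$ and creates no new floating trail, and afterwards at most $N$ trails are floating.
    \item Cut every floating trail into trails with fewer than $2^{j-1}$ edges. By the invariant and Observation~\ref{obs:cut}, two applications of Operation~1 per floating trail suffice, so $y(E)$ increases by at most $2N/h$.
\end{enumerate}
The second step establishes the invariant for the next round.
After round $1$, a floating trail would have fewer than one edge, so none is left.
The state is feasible throughout, and at the end
\[
    y(E)\le s+\frac{4s}{2^q}+\frac{2Nq}{h}.
\]
Hence $(C_1,\dots,C_h)$ is a feasible list with the required value.
There are never more than $hm$ trails, and Operation~2 is applied $q$ times, so the running time is polynomial in $m$, $h$, and $q$.
\end{proof}

\vskip\baselineskip
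Theorem~\ref{thm:halving} is the case $\mu=1$ of Theorem~\ref{thm:general}, in which $2N=12n/k$.

\section{Concluding Remarks}
We have shown that, unless $\mathrm{P}=\mathrm{NP}$, the best polynomial-time approximation ratio for {\sc $k$-ECSS} in simple graphs is $1+k^{-2+o(1)}$.
Theorem~\ref{thm:general} also describes how this turns into the ratio $1+\Theta(1/k)$ for multigraphs as the multiplicities grow.

\begin{corollary}
    For graphs with at most $\mu$ edges between any two vertices, {\sc $k$-ECSS} has a polynomial-time $\bigl(1+\frac{500\mu\log k}{k^2}\bigr)$-approximation algorithm.
    If $\mu$ divides $k$, then it has no polynomial-time $\bigl(1+\frac{c\mu}{3k^2}\bigr)$-approximation algorithm unless $\mathrm{P}=\mathrm{NP}$.
\end{corollary}

\begin{proof}
    For the first statement, use Theorem~\ref{thm:general} in the proof of Corollary~\ref{cor:ratio}, which multiplies every $a_j$ by $\mu$.
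    For the second, modify the proof of Proposition~\ref{prop:hard} by replacing each vertex with $K_{k/\mu,k/\mu}$ in which every edge has multiplicity $\mu$, and by placing at most $\mu$ of the edges between $u$ and $v$ on each pair $u_iv_i$.
    The new optimal value is $\opt+k^2n/\mu\le(3k/\mu)\,\opt$, and the rest of the argument is unchanged.
\end{proof}

We have not closed the remaining gap of $\log k$ between the upper and lower bounds.
This factor is the number of rounds in the last few halving steps.
A logarithm arises for the same reason in the algorithm of Alon and Graur~\cite{AG}, which splits a necklace with $N$ colors and $b\ge2$ beads of each color using $O(N\log b)$ cuts, although $N$ cuts always exist.
It would be interesting to know whether the ratio $1+O(1/k^2)$ can be achieved, and whether the same relaxation leads to better ratios for small $k$.

\begin{thebibliography}{99}

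\bibitem{AG}
N.~Alon and A.~Graur.
Efficient splitting of necklaces.
In {\em Proc.\ ICALP}, 2021.

\bibitem{BGGHJL}
M.~Bosch-Calvo, M.~Garg, F.~Grandoni, F.~Hommelsheim, A.~Jabal Ameli, and A.~Lindermayr.
A $5/4$-approximation for two-edge connectivity.
In {\em Proc.\ STOC}, 2025.

\bibitem{BGKN}
M.~Bosch-Calvo, F.~Grandoni, Y.~Kobayashi, and T.~Noguchi.
A PTAS for weighted triangle-free 2-matching.
arXiv:2603.09144, 2026.

\bibitem{CVZ}
C.~Chekuri, J.~Vondr\'ak, and R.~Zenklusen.
Multi-budgeted matchings and matroid intersection via dependent rounding.
In {\em Proc.\ SODA}, 2011.

\bibitem{CT}
J.~Cheriyan and R.~Thurimella.
Approximating minimum-size $k$-connected spanning subgraphs via matching.
{\em SIAM Journal on Computing}, 30(2):528--560, 2000.

\bibitem{Gab}
H.~N. Gabow.
An ear decomposition approach to approximating the smallest 3-edge connected spanning subgraph of a multigraph.
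{\em SIAM Journal on Discrete Mathematics}, 18(1):41--70, 2004.

\bibitem{GG}
H.~N. Gabow and S.~R. Gallagher.
Iterated rounding algorithms for the smallest $k$-edge connected spanning subgraph.
{\em SIAM Journal on Computing}, 41(1):61--103, 2012.

\bibitem{GGTW}
H.~N. Gabow, M.~X. Goemans, \'E.~Tardos, and D.~P. Williamson.
Approximating the smallest $k$-edge connected spanning subgraph by LP-rounding.
{\em Networks}, 53(4):345--357, 2009.

\bibitem{GRSZ}
F.~Grandoni, R.~Ravi, M.~Singh, and R.~Zenklusen.
New approaches to multi-objective optimization.
{\em Mathematical Programming}, 146:525--554, 2014.

\bibitem{GLS}
M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver.
{\em Geometric Algorithms and Combinatorial Optimization}.
Springer, 1988.

\bibitem{HKZ}
D.~E. Hershkowitz, N.~Klein, and R.~Zenklusen.
Ghost value augmentation for $k$-edge-connectivity.
In {\em Proc.\ STOC}, 2024.

\bibitem{HLL}
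F.~Hommelsheim, A.~Lindermayr, and Z.~Liu.
A better-than-$5/4$-approximation for two-edge connectivity.
In {\em Proc.\ SODA}, 2026.

\bibitem{Jain}
K.~Jain.
A factor 2 approximation algorithm for the generalized Steiner network problem.
{\em Combinatorica}, 21(1):39--60, 2001.

\bibitem{KK}
N.~Karmarkar and R.~M. Karp.
An efficient approximation scheme for the one-dimensional bin-packing problem.
In {\em Proc.\ FOCS}, 1982.

\bibitem{KV}
S.~Khuller and U.~Vishkin.
Biconnectivity approximations and graph carvings.
{\em Journal of the ACM}, 41(2):214--235, 1994.

\bibitem{KN2}
Y.~Kobayashi and T.~Noguchi.
An approximation algorithm for two-edge-connected subgraph problem via triangle-free two-edge-cover.
arXiv:2304.13228, 2023.

\bibitem{KN}
Y.~Kobayashi and T.~Noguchi.
Validating a PTAS for triangle-free 2-matching via a simple decomposition theorem.
arXiv:2410.17508, 2024.

\bibitem{LSV}
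L.~Lov\'asz, J.~Spencer, and K.~Vesztergombi.
Discrepancy of set-systems and matrices.
{\em European Journal of Combinatorics}, 7(2):151--160, 1986.

\bibitem{Sch}
A.~Schrijver.
{\em Combinatorial Optimization: Polyhedra and Efficiency}.
Springer, 2003.

\end{thebibliography}

\end{document}
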